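\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,theorem}

\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newenvironment{Proof}{\noindent{\scshape Proof\ \ }}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A triangular factorization of the homomorphism\\ between periodic link and XXZ modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morin-Duchesne and Saint-Aubin constructed a homomorphism $\tilde i_N^d$ from the link modules of the periodic Temperley-Lieb algebra to the eigenspaces of $S^z$ in the twisted XXZ chain. They computed its determinant, and so found the critical curves off which it is an isomorphism. We give a short and self-contained proof of their theorem.

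The image of a link state is written as a product of linear forms. Suitable derivatives of these products, evaluated at powers of one parameter, form a triangular matrix whose diagonal displays the factors of the determinant. No Wenzl-Jones projector, recursion, degree count or previously known determinant is used. The Gram determinant of the link modules becomes a corollary. The same computation gives the Smith normal form of $\tilde i_N^d$, hence its rank at every value of the parameters.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The equivalence between loop models and spin chains goes back to Temperley and Lieb \cite{TL} and to Baxter, Kelland and Wu \cite{BKW}. On a cylinder with $N$ sites, both kinds of models carry an action of the enlarged periodic Temperley-Lieb algebra $\mathcal EPTL_N(\beta,\alpha)$. For loops, the representations are the link modules of Martin and Saleur \cite{MS} and Graham and Lehrer \cite{GL}, which depend on a number $d$ of defects and on a twist $v$. For spins, they are the sectors of fixed magnetization of the twisted XXZ chain of Pasquier and Saleur \cite{PS}.

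Morin-Duchesne and Saint-Aubin \cite{MDSA} related the two by an explicit map $\tilde i_N^d$. Their main theorem says that the spin operators form a representation, that $\tilde i_N^d$ is a homomorphism, and that its determinant is a product of explicit binomials. The map is therefore invertible exactly outside finitely many {\em critical curves}. This map later served as a tool in Pinet and Saint-Aubin's description of the XXZ chain as a module \cite{PSA}.

The determinant is the hard part of the theorem. In \cite{MDSA} it is extracted from the Gram determinant of the link module, which is itself computed with Wenzl-Jones projectors. Here we compute it directly. We attach a linear form on spin states to each link state and observe that these forms are triangular on the images of the link states. The observation is lemma \ref{lem:eval}, and its proof consists in counting the sites between the two ends of an arc.

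Section \ref{sec:TL} recalls the algebra and its link modules. Section \ref{sec:XXZ} obtains the spin representation, the homomorphism and the factorization of the Gram matrix from a single sum over orientations. Section \ref{sec:critical} computes the determinant; it uses only the definition of $\tilde i_N^d$ and lemma \ref{lem:link}.

\section{The periodic Temperley-Lieb algebra and its link modules}\label{sec:TL}

Throughout, $N\ge2$, $0\le d\le N$, $d\equiv N \bmod 2$, and
\[
n=\tfrac12(N-d),\qquad \beta=u^2+u^{-2},\qquad \alpha=v^N+v^{-N},
\]
where $u$ and $v$ are non-zero complex numbers or indeterminates.

\subsection{Connectivities}

Mark the sites $1,\dots,N$ on both boundary circles of the cylinder $(\mathbb R/N\mathbb Z)\times[0,1]$. A {\em diagram} is a finite family of disjoint smooth simple curves, taken up to deformation, each of which is closed or ends vertically at two sites. A curve is thus a {\em loop}, a {\em cap} (both ends at the bottom), a {\em cup} (both ends at the top) or a {\em through-line}. Horizontal positions along a curve are measured on the universal cover. The {\em displacement} $\Delta$ of a through-line is the position of its top end minus that of its bottom end.

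For a diagram we write $n_\beta$ and $n_\alpha$ for its numbers of contractible and non-contractible loops, and $n_v$ for the sum of the displacements of its through-lines. When their ends match, $PP'$ denotes $P'$ stacked on top of $P$.

\begin{Definition}
A connectivity is a diagram without loops that uses all $2N$ sites. The algebra $\mathcal EPTL_N(\beta,\alpha)$ has the connectivities as a basis. Two of them are multiplied by stacking them and replacing the loops by the factor $\alpha^{n_\alpha}\beta^{n_\beta}$.
\end{Definition}

The connectivity $e_j$ has a cap and a cup joining $j$ to $j+1$, and is vertical elsewhere. The connectivity $\Omega$ joins each top site $j+1$ to the bottom site $j$. The relations by which the algebra is presented in \cite{MDSA} are identities between connectivities, so they hold in any representation of the algebra just defined.

\subsection{Link states}

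A {\em link state} is a diagram without loops or cups that uses all the bottom sites and whose through-lines, the {\em defects}, are vertical. Its caps are called {\em bubbles}. Let $\tilde B_N^d$ be the set of link states with $d$ defects, hence $n$ bubbles, and let $\tilde V_N^d$ be its span.

\begin{Definition}
Let $c$ be a connectivity and $w\in\tilde B_N^d$. Set $\omega_d(c)w=0$ if the diagram $cw$ contains a cup. Otherwise set $\omega_d(c)w=\alpha^{n_\alpha}\beta^{n_\beta}v^{n_v}\,w'$, where the exponents are those of $cw$, and $w'$ is the link state with the same caps as $cw$.
\end{Definition}

Displacements add under stacking, and loops and cups persist once formed. Hence $\omega_d$ is a representation.

We record a bubble as a pair $(i,j)$ with $1\le i\le N$ and $i<j<i+N$. It is an {\em inner bubble} if $j\le N$ and a {\em boundary bubble} otherwise. Let $r(w)$ be the number of boundary bubbles of $w$, and let $S(w)$ be the set of left ends of its inner bubbles. Thus $|S(w)|=n-r(w)$.

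\begin{Lemma}\label{lem:link}
Let $w\in\tilde B_N^d$ and $r=r(w)$.
\begin{itemize}
\item[(a)] Any site under an inner bubble is an end of a shorter inner bubble nested in it. The sites that are not ends of inner bubbles are, from left to right,
\[
b_r<\dots<b_1<(\text{the $d$ defects})<a_1<\dots<a_r,
\]
and the boundary bubbles are the pairs $(a_m,b_m+N)$.
\item[(b)] The set $S(w)$ determines $w$.
\item[(c)] For $0\le k\le n$, exactly $\binom N{n-k}$ states of $\tilde B_N^d$ have at least $k$ boundary bubbles. In particular $|\tilde B_N^d|=\binom Nn$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(a) No curve can leave the region under a bubble. The boundary bubbles all pass above the point $N+\frac12$, so they are nested.

(b) Go through $S(w)$ from right to left and join each element to the first unused site on its right. By (a) this recovers the inner bubbles, and these determine the rest.

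(c) For $s\le n$, this procedure succeeds on a set of size $s$ exactly when the set contains at most half of each final segment $\{j,\dots,N\}$, and (a) then completes the result to a unique link state. The number of such {\em ballot sets} is $\binom Ns-\binom N{s-1}$, by the reflection principle. Now sum over $s\le n-k$.
\end{Proof}

\section{The XXZ chain and the map $\tilde i_N^d$}\label{sec:XXZ}

\subsection{The spin operators and the map}

The space $(\mathbb C^2)^{\otimes N}$ has the basis $|x_1\dots x_N\rangle$ with $x_j=\pm1$, on which $S^z=\frac12\sum_jx_j$. Let $|0\rangle=|+\dots+\rangle$, and let $\sigma_j^-$ lower the spin at site $j$, with indices read modulo $N$. The operator $\bar e_j$ acts on the sites $j$ and $j+1$, where it annihilates $|{++}\rangle$ and $|{--}\rangle$. Its matrix on $|{+-}\rangle,|{-+}\rangle$ and the translation operator are
\begin{equation}\label{eq:ebar}
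\bar e_j=\begin{pmatrix}u^2&v^2\\ v^{-2}&u^{-2}\end{pmatrix},\qquad
\bar\Omega\,|x_1x_2\dots x_N\rangle=v^{x_1+\dots+x_N}|x_2\dots x_Nx_1\rangle .
\end{equation}

\begin{Definition}[\cite{MDSA}]
The linear map $\tilde i_N^d:\tilde V_N^d\to(\mathbb C^2)^{\otimes N}\big|_{S^z=d/2}$ is given on link states by
\begin{equation}\label{eq:map}
\tilde i_N^d(w)=\prod_{(i,j)}\big(uv^{j-i}\sigma_j^-+u^{-1}v^{i-j}\sigma_i^-\big)|0\rangle,
\end{equation}
where the product is over the bubbles of $w$. Its matrix in the link and spin bases is $I_N^d(u,v)$.
\end{Definition}

This matrix is square by lemma \ref{lem:link}(c).

\subsection{Oriented diagrams}

The following construction is that of Baxter, Kelland and Wu \cite{BKW}, with the twist distributed along the cylinder. Give an oriented curve the weight $u^\theta v^\delta$, where $\pi\theta$ is the total clockwise rotation of its tangent and $\delta$ is the net distance it travels to the right. Give each of its ends the spin $+$ if the curve points up there, and $-$ if it points down.

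The integers $\theta$ and $\delta$ are unchanged by deformation, so they can be read on a curve of standard shape. (For $\theta$, this is the theorem of turning tangents.) With ends at positions $i<j$ for caps and cups, the weights are
\begin{equation}\label{eq:table}
\begin{array}{l|c}
\text{through-line, oriented upward}&v^{\Delta}\\
\text{cap, with spin $+$ at $i$ and $-$ at $j$}&uv^{j-i}\\
\text{cup, with spin $+$ at $i$ and $-$ at $j$}&uv^{i-j}\\
\text{contractible loop, oriented clockwise}&u^2\\
\text{non-contractible loop, oriented to the right}&v^N
\end{array}
\end{equation}
and reversing an orientation inverts the weight.

For a diagram $P$, define a matrix $Z(P)$ as follows. Its $(x,x')$ entry is the sum, over the orientations of $P$ with spins $x$ at the bottom and $x'$ at the top, of the product of the weights of the curves. An orientation of $PP'$ is a pair of orientations of $P$ and $P'$ whose spins agree where they meet, and $\theta$ and $\delta$ are additive along curves. Therefore
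\begin{equation}\label{eq:Z}
Z(PP')=Z(P)Z(P').
\end{equation}

\begin{Proposition}\label{prop:hom}
The map $\tau:c\mapsto Z(c)$ is a representation of $\mathcal EPTL_N(\beta,\alpha)$ on $(\mathbb C^2)^{\otimes N}$, with $\tau(e_j)=\bar e_j$ and $\tau(\Omega^{\pm1})=\bar\Omega^{\pm1}$. Moreover $\tau(c)\,\tilde i_N^d=\tilde i_N^d\,\omega_d(c)$ for all $c$.
\end{Proposition}

\begin{Proof}
By \eqref{eq:table}, the two orientations of a loop have total weight $\beta$ if it is contractible and $\alpha$ if it is not. With \eqref{eq:Z}, this shows that $\tau$ is a representation. The table also gives \eqref{eq:ebar}: the matrix of $\tau(e_j)$ is the column $(uv,\,u^{-1}v^{-1})^T$ times the row $(uv^{-1},\,u^{-1}v)$, and each line of $\Omega$ has $\Delta=1$.

Write $|{\uparrow}\rangle$ for the state of $d$ spins $+$. The first two rows of the table give $\tilde i_N^d(w)=Z(w)|{\uparrow}\rangle$, so $\tau(c)\,\tilde i_N^d(w)=Z(cw)|{\uparrow}\rangle$. If $cw$ contains a cup, this vector is zero, since the ends of a cup have opposite spins. Otherwise the loops contribute $\alpha^{n_\alpha}\beta^{n_\beta}$, the through-lines all point upward and contribute $v^{n_v}$, and the caps give $\tilde i_N^d(w')$, with $w'$ as in the definition of $\omega_d$.
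\end{Proof}

\subsection{The Gram matrix}

Let $w^*$ be the reflection of a link state $w$ in a horizontal mirror. The $(w',w)$ entry of the {\em Gram matrix} $\tilde{\mathcal G}_N^d$ is $0$ if the diagram $w'^*w$ contains a cup or a cap, and is $\alpha^{n_\alpha}\beta^{n_\beta}v^{n_v}$ otherwise.

\begin{Proposition}\label{prop:gram}
$\tilde{\mathcal G}_N^d=I_N^d(u,v^{-1})^T\,I_N^d(u,v)$.
\end{Proposition}

\begin{Proof}
By \eqref{eq:table} and \eqref{eq:Z}, the $(w',w)$ entry of $\tilde{\mathcal G}_N^d$ is $\langle{\uparrow}|Z(w'^*w)|{\uparrow}\rangle=\langle{\uparrow}|Z(w'^*)Z(w)|{\uparrow}\rangle$. The weight of a cup is that of its mirror cap with $v$ inverted. Hence $\langle{\uparrow}|Z(w'^*)$ is the transpose of the column $w'$ of $I_N^d(u,v^{-1})$.
\end{Proof}

\section{The determinant and the critical curves}\label{sec:critical}

This section proves the following formula.

\begin{Theorem}[\cite{MDSA}]\label{thm:det}
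Let $\kappa_k=u^{d+2k}v^N-(-1)^du^{-d-2k}v^{-N}$. Then
\begin{equation}\label{eq:det}
\det I_N^d(u,v)=\pm\prod_{k=1}^n\kappa_k^{\binom N{n-k}} .
\end{equation}
\end{Theorem}

The statement in \cite{MDSA} is written with $\langle x\rangle=(-u^2)^xv^N-(-u^2)^{-x}v^{-N}$. Taking $(-u^2)^{1/2}=\mathrm iu$, one has $\langle k+d/2\rangle=\mathrm i^{d+2k}\kappa_k$. The two normalizations thus differ by a sign for even $d$ and by a fourth root of unity for odd $d$. We use $\kappa_k$, as does the proof in \cite{MDSA}, because the determinant has integer coefficients.

All the derivations of \eqref{eq:det} that we know of go through $\det\tilde{\mathcal G}_N^d$. In \cite{MDSA}, the Gram determinant of the strip \cite{W,DF} is first shown not to depend on twists. The periodic Gram matrix is then block-diagonalized with Wenzl-Jones projectors, the scalar in each block is found by a diagrammatic recursion, and the resulting products are simplified. Finally, an asymptotic count over lattice paths decides which factors belong to $I_N^d(u,v)$ and which to $I_N^d(u,v^{-1})$. One may instead take the Gram determinant from \cite{MS,GL} or, for $d=0$, from the short proof of Chen and Przytycki \cite{CP}, which uses projectors, skein theory and a degree count. The last step is then still needed. The proof below requires none of these steps.

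Some of its ingredients have precedents. Graham, Li and Li \cite{GLL} encoded combinations of subsets by products of differences of variables. At $q=1$, the matrix $\Phi$ below is the inclusion matrix of ballot sets in $n$-subsets, which appears in the work of Frankl \cite{F} and Bier \cite{B} related to Wilson's diagonal form \cite{Wi}. The evaluation points were suggested by the divided powers of $U_q(\mathfrak{sl}_2)$, which relate sectors of the chain at special twists \cite{PS,PSA}. A factorization of the same shape as \eqref{eq:fact} was obtained for the meander matrix by Argunov \cite{A}, by means of projectors.

\subsection{Link states as polynomials}

Put
\[
q=-u^2,\qquad z=v^{2N}.
\]
For $T\subseteq\{1,\dots,N\}$, identify the spin state $\prod_{j\in T}\sigma_j^-|0\rangle$ with the monomial $\prod_{j\in T}v^{-2j}y_j$. In \eqref{eq:map}, the factor of an inner bubble $(i,j)$ becomes $u^{-1}v^{-i-j}(y_i-qy_j)$, and that of a boundary bubble $(a,b+N)$ becomes $u^{-1}v^{-a-b-N}(y_a-qzy_b)$. So $\tilde i_N^d(w)$ is a monomial in $u$ and $v$ times
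\begin{equation}\label{eq:fw}
f_w=\prod_{(i,j)\text{ inner}}(y_i-qy_j)\ \prod_{m=1}^{r(w)}(y_{a_m}-qzy_{b_m}).
\end{equation}
Let $J$ be the matrix whose column $w$ lists the coefficients of $f_w$ on the square-free monomials of degree $n$. It is obtained from $I_N^d$ by multiplying rows and columns by monomials in $u^{\pm1}$ and $v^{\pm1}$. Until the end of section \ref{sec:fact}, we treat $q$ and $z$ as independent indeterminates. The entries of $J$ then lie in $\mathbb Z[q,z]$.

\begin{Definition}
For $S\subseteq\{1,\dots,N\}$, let $h_0,h_1,\dots,h_N$ be the path that starts at $h_0=0$ and has $h_j-h_{j-1}=-1$ for $j\in S$ and $+1$ for $j\notin S$. Define the linear form
\[
\phi_S(f)=\Big(\prod_{j\in S}\frac{\partial}{\partial y_j}\,f\Big)\big(q^{-h_1},\dots,q^{-h_N}\big).
\]
We say that $S$ {\em marks} a link state $w$ if it contains no defect of $w$, exactly one end of each inner bubble and at most one end of each boundary bubble.
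\end{Definition}

\begin{Lemma}\label{lem:eval}
Let $p_r=\prod_{k=1}^r(1-zq^{d+2k})$. If $S$ does not mark $w$, then $\phi_S(f_w)=0$. If it does, then
\[
\phi_S(f_w)=\pm\,q^\ell z^t\,p_{n-|S|},
\]
where $\ell$ is an integer and $t$ is the number of sites $b_m$ in $S$.
\end{Lemma}

\begin{Proof}
The factors of \eqref{eq:fw} are linear forms in disjoint pairs of variables. The derivative therefore vanishes if $S$ contains a defect or both ends of a bubble. Suppose it does not, and call a bubble {\em marked} if one of its ends is in $S$. Differentiation replaces the factor of each marked bubble by one of its coefficients $1$, $-q$ or $-qz$, and leaves the other factors unchanged. Note that the two steps of $h$ at the ends of a marked bubble cancel.

If some inner bubble is unmarked, take a shortest one, $(i,j)$. By lemma \ref{lem:link}(a), the sites between $i$ and $j$ are paired by marked bubbles. Hence $h_j=h_i+1$, and the factor $y_i-qy_j$ evaluates to $0$.

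Otherwise $S$ marks $w$, and the $n-|S|$ unmarked bubbles are boundary bubbles. Let $(a,b+N)$ be the $k$-th of them in increasing order of $a$. By lemma \ref{lem:link}(a), the sites between $b$ and $a$ are the $d$ defects, both ends of the $k-1$ preceding unmarked bubbles, and both ends of some marked bubbles. Counting also the step at $a$, we get $h_a-h_b=d+2k-1$. The factor $y_a-qzy_b$ thus evaluates to $q^{-h_a}(1-zq^{d+2k})$. Multiply over $k=1,\dots,n-|S|$.
\end{Proof}

\subsection{The triangular factorization}\label{sec:fact}

Order $\tilde B_N^d$ so that $\|w\|=\sum_{j\in S(w)}j$ is non-decreasing. Let $\Phi$ be the square matrix whose row $w$ lists the values of $\phi_{S(w)}$ on the square-free monomials of degree $n$. Its entries are zero or powers of $q$. Let $D$ be the diagonal matrix with entries $p_{r(w)}$.

\begin{Proposition}\label{prop:fact}
There is a lower triangular matrix $U$ over $\mathbb Z[q^{\pm1},z]$, with diagonal entries of the form $\pm q^\ell$, such that
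\begin{equation}\label{eq:fact}
\Phi J=DU .
\end{equation}
Moreover, $\det\Phi$ is a power of $q$ up to a sign.
\end{Proposition}

\begin{Proof}
The $(w',w)$ entry of $\Phi J$ is $\phi_{S(w')}(f_w)$. Since $n-|S(w')|=r(w')$, lemma \ref{lem:eval} gives \eqref{eq:fact}, with $U_{w',w}$ of the form $\pm q^\ell z^t$ if $S(w')$ marks $w$, and zero otherwise.

If $S(w')$ marks $w$, it contains an end of each inner bubble of $w$. Hence $\|w'\|\ge\|w\|$, with equality only if $S(w')=S(w)$, that is, by lemma \ref{lem:link}(b), only if $w'=w$. So $U$ is lower triangular. The set $S(w)$ does mark $w$, with $t=0$, which gives the diagonal.

Finally, set $z=0$ in \eqref{eq:fact}. The matrix $\Phi$ does not involve $z$, and $D$ becomes the identity. Thus $\det\Phi$ divides $\det U$ in $\mathbb Z[q^{\pm1}]$. It is therefore a unit of this ring, that is, a signed power of $q$.
\end{Proof}

As an example, take $N=4$ and $d=0$. The sets $S(w)$ are $\emptyset$, $\{1\}$, $\{2\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$, and in this order
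\[
D=\mathrm{diag}(p_2,p_1,p_1,p_1,1,1),\qquad
U=\left(\begin{smallmatrix}
q^{-7}&0&0&0&0&0\\
-z&q^{-2}&0&0&0&0\\
-q^{-1}z&-q^{-1}&q^{-2}&0&0&0\\
q^{-2}&0&-q^{-1}&q^{-2}&0&0\\
q^2z^2&0&-qz&0&1&0\\
-qz&-qz&q^2z&-qz&-q&1
\end{smallmatrix}\right).
\]
Here $\det D=(1-zq^2)^4(1-zq^4)$.

\subsection{The determinants of $I_N^d$ and $\tilde{\mathcal G}_N^d$}

\noindent{\scshape Proof of theorem \ref{thm:det}\ \ }
The factor $1-zq^{d+2k}$ occurs in $\det D$ once for each link state with $r(w)\ge k$, that is, $\binom N{n-k}$ times. For $q=-u^2$ and $z=v^{2N}$, it equals $\pm u^{d+2k}v^N\kappa_k$. Proposition \ref{prop:fact} thus gives
\[
\det I_N^d(u,v)=\pm\,u^Av^B\prod_{k=1}^n\kappa_k^{\binom N{n-k}}
\]
for some integers $A$ and $B$.

The reflection $j\mapsto N+1-j$ permutes both the link states and the spin states. It preserves the length of each bubble and exchanges its left and right ends. By \eqref{eq:map}, $I_N^d(u^{-1},v^{-1})$ is therefore $I_N^d(u,v)$ with its rows and columns permuted. Inverting $u$ and $v$ changes each $\kappa_k$ by at most a sign, so $A=B=0$.\hfill$\square$

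\medskip

Write $u=e^{\mathrm i\lambda/2}$, $v=e^{\mathrm i\mu}$ and $\Lambda=\pi-\lambda$, so that $q=e^{-\mathrm i\Lambda}$. The Gram determinant of \cite{MS,GL,CP,MDSA} now follows.

\begin{Corollary}
$\displaystyle \det\tilde{\mathcal G}_N^d=\pm\prod_{k=1}^n\Big(\alpha^2-4\cos^2\big(\Lambda(k+d/2)\big)\Big)^{\binom N{n-k}}$.
\end{Corollary}

\begin{Proof}
Combine proposition \ref{prop:gram} and theorem \ref{thm:det} with
\[
\kappa_k(u,v)\,\kappa_k(u,v^{-1})=(-1)^d\big(q^{d+2k}+q^{-d-2k}+2-\alpha^2\big).
\]
\end{Proof}

The {\em critical curves} are the curves $\kappa_k=0$ for $1\le k\le n$. Equivalently, they are given by $(-u^2)^{d+2k}v^{2N}=1$, or by $\sin(\Lambda(k+d/2)-\mu N)=0$. The last sentence of the next theorem goes beyond the statement in \cite{MDSA}.

\begin{Theorem}\label{thm:main}
Let $u,v\in\mathbb C^\times$, $\beta=u^2+u^{-2}$ and $\alpha=v^N+v^{-N}$. The operators $\bar e_j$ and $\bar\Omega^{\pm1}$ give a representation of $\mathcal EPTL_N(\beta,\alpha)$ on $(\mathbb C^2)^{\otimes N}$, and
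\[
\tilde i_N^d:\tilde V_N^d\to(\mathbb C^2)^{\otimes N}\big|_{S^z=d/2}
\]
is a homomorphism of modules. It is an isomorphism if and only if $(u,v)$ lies on no critical curve. Otherwise its kernel has dimension $\binom N{n-k}$, where $k\ge1$ is the least index with $\kappa_k=0$.
\end{Theorem}

\begin{Proof}
The first sentence is proposition \ref{prop:hom}, and the second follows from theorem \ref{thm:det}. For the third, $\Phi$ and $U$ are invertible for all $u,v\in\mathbb C^\times$, so $I_N^d$ has the same rank as $D$. The entry $p_{r(w)}$ of $D$ vanishes exactly when $r(w)\ge k$, and lemma \ref{lem:link}(c) counts these states.
\end{Proof}

\section{Conclusion}

The theorem of Morin-Duchesne and Saint-Aubin has been derived from two identities: the multiplicativity \eqref{eq:Z} of the sum over orientations, and the factorization $\Phi J=DU$. The first is classical. The second, which we have not found in the literature, explains the shape of the determinant: a link state with $r$ boundary bubbles contributes $\kappa_1\cdots\kappa_r$, and the exponent of $\kappa_k$ counts the link states with at least $k$ boundary bubbles.

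The argument involves no division except by monomials. Since $p_r$ divides $p_{r+1}$, the matrix $D$, suitably reordered, is a Smith normal form of $I_N^d$ over $\mathbb Z[u^{\pm1},v^{\pm1}]$. In particular, roots of unity need no separate treatment, and theorem \ref{thm:main} holds over any field. Over $\mathbb C$, the finer question of the submodule structure of the two modules is answered in \cite{GL} and \cite{PSA}.

\end{document}
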